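\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\comp}{\mathsf{Comp}}

\title[A short proof of a symmetry of refined Narayana numbers]
{A short bijective proof of a symmetry of refined Narayana numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w_{n,k,m}$ count the Dyck paths of semilength $n$ having $k$ factors $UD$
and $m$ factors $UUD$. B\'ona, Dimitrov, Labelle, Li, Pappe, Vindas-Mel\'endez,
and Zhuang proved that $w_{2k+1,k,m}=w_{2k+1,k,k+1-m}$, and that this number is a
binomial coefficient times a Narayana number. We give short, self-contained
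bijective proofs of both facts. When a path is written as the two-row array of its
run lengths, the product formula is one cyclic shift of the columns, and the
symmetry is complementation of two subsets of $\{1,\dots,k\}$. The resulting
involution also preserves the cyclic sequence of fall lengths of the path extended
by one down step.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Dyck path} of \emph{semilength} $n$ is a lattice path that leaves the
origin, takes $n$ steps $U=(1,1)$ and $n$ steps $D=(1,-1)$, and has nonnegative
height throughout. For $n\geq1$, those with exactly $k$ $UD$-factors, or
\emph{peaks}, are counted by the \emph{Narayana number}
\[
N_{n,k}=\frac1n\binom nk\binom n{k-1},
\]
which is unchanged when $k$ is replaced by $n+1-k$.

B\'ona, Dimitrov, Labelle, Li, Pappe, Vindas-Mel\'endez, and Zhuang \cite{bona}
sorted these paths further by their $UUD$-factors. Write $w_{n,k,m}$ for the number
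of them having $m$ such factors. The main theorem of \cite{bona} is that a second
symmetry appears when $n=2k+1$.

\begin{thm}[\cite{bona}]\label{th:main}
If $1\leq m\leq k$, then
\[
w_{2k+1,k,m}=w_{2k+1,k,k+1-m}.
\]
\end{thm}

It is accompanied by two stronger statements, a closed formula and a factorization.

\begin{thm}[\cite{bona}]\label{th:formula}
If $n>k\geq1$ and $m\geq1$, then
\[
w_{n,k,m}=\frac1k\binom n{k-1}\binom km\binom{n-k-1}{m-1}.
\]
In all other cases $w_{n,k,m}=0$, except that $w_{n,n,0}=1$.
\end{thm}

\begin{thm}[\cite{bona}]\label{th:product}
If $k\geq1$ and $m\geq0$, then
\[
w_{2k+1,k,m}=\binom{2k+1}{k-1}N_{k,m}.
\]
\end{thm}

The combinatorial proof of these theorems in \cite{bona} encodes Dyck paths as
marked necklaces, by means of two mutually inverse iterative algorithms, and it
keeps track of the periods of the necklaces. The bijection that results for
Theorem~\ref{th:main} has seven steps, one of which calls on a separate bijection
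for the Narayana symmetry.

The purpose of this note is to show that the run lengths of the path are the only
encoding needed. We place them in a two-row array and shift its columns cyclically.
No array is periodic, and each orbit contains exactly one Dyck path; this gives all
three theorems in a few lines. When $n=2k+1$, each orbit also contains exactly one
array whose top row describes a Dyck path of semilength $k$. Passing from the first
representative to the second proves Theorem~\ref{th:product} bijectively, and leads
to the following sharper form of Theorem~\ref{th:main}. A \emph{fall run} is a
maximal factor consisting of $D$'s, and a \emph{rise run} is one consisting of $U$'s.

\begin{thm}\label{th:involution}
For $k\geq1$, there is an explicit involution $\Phi$ on the Dyck paths of
semilength $2k+1$ with $k$ peaks such that:
\begin{enumerate}
\item[(a)] if $\pi$ has $m$ $UUD$-factors, then $\Phi(\pi)$ has $k+1-m$;
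\item[(b)] the sequence of lengths of the fall runs of $\Phi(\pi)D$ is a cyclic
shift of that of $\pi D$.
\end{enumerate}
\end{thm}

The ingredients are classical. Shifting pairs of compositions is a standard proof of
the formula for $N_{n,k}$; see \cite[Exercise 6.36]{stanley} and
\cite[Section 2.5]{huq}. Gil, Hoover, and Shearer \cite{gil} used this rotation while
keeping track of run lengths, and theirs is the earlier argument closest to our proof
of Lemma~\ref{lem:orbits}. The count in that lemma is equivalent to
\cite[Lemma 3.3]{bona},\footnote{Results of \cite{bona} are numbered as in its arXiv
version.} and the word \eqref{eq:small} below is a mirror image of the one in
\cite[Lemma 3.4]{bona}. On Dyck paths of semilength $k$, our complementation is the
Lalanne--Kreweras involution \cite{kreweras70,lalanne} in the form given by Panyushev
\cite{panyushev}; see \cite[Section 1]{hopkins}. What appears to be new is the use of
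two representatives of one orbit, which reduces the bijection for
Theorem~\ref{th:product} to a single shift, together with property~(b). None of the
cited results is assumed in our proofs.

Other routes to Theorem~\ref{th:main} are known. Theorem~\ref{th:formula} can be
derived from generating functions, as in the appendix of \cite{bona} and the theses
of Wang and Lemus-Vidales discussed there. It also follows by summing Kreweras's
formula for noncrossing partitions with given block sizes \cite{kreweras72}. Neither
derivation exhibits a bijection for the symmetry. Fu and Yang \cite{fu} used plane
trees and a group action on cyclic compositions to prove that
$\sum_m w_{2k+1,k,m}t^m$ is $\gamma$-positive, which implies the symmetry as well.

The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} describes paths by arrays and compositions by pairs of
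sets, and proves the cycle lemma.
\item Section~\ref{sec:proofs} proves the four theorems above. The proofs of
Theorems~\ref{th:main}--\ref{th:product} are complete at the end of
Section~\ref{sec:count}; the rest of the section turns them into bijections on paths.
\item Section~\ref{sec:general} recovers the extensions in \cite{bona} to longer
factors and to semilength $2k-1$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. The \emph{proper partial sums} of a sequence
$(x_1,\dots,x_k)$ are the numbers $x_1+\dots+x_j$ with $1\leq j<k$. Let
$\comp_{n,k}$ be the set of \emph{compositions} of $n$ with $k$ parts, that is, of
$k$-tuples of positive integers adding up to $n$. For $n,k\geq1$, taking proper
partial sums identifies them with the $(k-1)$-subsets of $[n-1]$.

\subsection{Dyck paths}

We regard paths as words in $U$ and $D$. An \emph{array} is a pair
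$(a,b)\in\comp_{n,k}\times\comp_{n+1,k}$, with $a$ written above $b$. It describes
the path
\[
U^{a_1}D^{b_1}\cdots U^{a_k}D^{b_k},
\]
which ends at height $-1$. This path has the form $\pi D$ for a Dyck path $\pi$
exactly when its first $k-1$ fall runs end at nonnegative height, that is, when
\begin{equation}\label{eq:dyck}
(a_1-b_1)+\dots+(a_j-b_j)\geq0\qquad\text{for }1\leq j<k.
\end{equation}
We then call $(a,b)$ a \emph{Dyck array}, identify it with $\pi$, and call $a$ the
\emph{rise composition} of $\pi$. Every rise run of $\pi$ is followed by a $D$, so
$\pi$ has $k$ peaks, and it has one $UUD$-factor for each part $a_i\geq2$.

\subsection{Compositions and the cycle lemma}

Let $n>k\geq1$. Given $a\in\comp_{n,k}$, put $A=\{i:a_i\geq2\}$ and $m=|A|$. Then
$(a_i-1)_{i\in A}$ is a composition of $n-k$ with $m$ parts, subject to no other
condition; let $B$ be its set of proper partial sums. Thus $a\mapsto(A,B)$ is a
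bijection from the compositions in $\comp_{n,k}$ with exactly $m$ parts greater
than $1$ to the pairs satisfying
\begin{equation}\label{eq:code}
A\subseteq[k],\qquad B\subseteq[n-k-1],\qquad |A|=m,\qquad |B|=m-1.
\end{equation}
We call $(A,B)$ the \emph{code} of $a$. For instance, $(1,3,2,3)$ has code
$(\{2,3,4\},\{2,3\})$.

\begin{lemma}[Cycle lemma \cite{dvoretzky,raney}]\label{lem:cycle}
If the integers $x_1,\dots,x_k$ add up to $-1$, then there is exactly one $i\in[k]$
such that all proper partial sums of $(x_{i+1},\dots,x_k,x_1,\dots,x_i)$ are
nonnegative.
\end{lemma}

\begin{proof}
Put $s_j=x_1+\dots+x_j$. The sums in question are $s_j-s_i$ for $i<j\leq k$ and
$s_j-s_i-1$ for $1\leq j<i$. They are all nonnegative exactly when $i$ is the first
index at which $s_1,\dots,s_k$ attains its minimum.
\end{proof}

\section{Combinatorial proofs of the formulas and the symmetry}\label{sec:proofs}

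\subsection{Combinatorial proof of Theorems \ref{th:main}--\ref{th:product}}
\label{sec:count}

The \emph{orbit} of an array consists of the arrays obtained from it by shifting
its columns cyclically.

\begin{lemma}\label{lem:orbits}
Let $n,k\geq1$. Every orbit consists of $k$ arrays, exactly one of which is a Dyck
array. Hence, if $S\subseteq\comp_{n,k}$ is closed under cyclic shifts, then the
number of Dyck paths with rise composition in $S$ is $\frac1k\binom n{k-1}|S|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cycle} with $x_i=a_i-b_i$, exactly one of the $k$ shifts of an
array satisfies \eqref{eq:dyck}. These shifts are distinct, since otherwise each of
them, including that one, would be repeated. So the Dyck paths in question correspond
to the orbits in $S\times\comp_{n+1,k}$, a set of size $|S|\binom n{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main}--\ref{th:product}]
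Let $n>k\geq1$ and $m\geq1$, and let $S$ consist of the compositions in
$\comp_{n,k}$ with exactly $m$ parts greater than $1$. By \eqref{eq:code},
$|S|=\binom km\binom{n-k-1}{m-1}$, and Lemma~\ref{lem:orbits} gives the formula of
Theorem~\ref{th:formula}. The only Dyck paths outside this range of parameters are
the paths $(UD)^n$, which settles the other cases. Setting $n=2k+1$ gives
Theorem~\ref{th:product}.

When $n=2k+1$, both $A$ and $B$ range over subsets of $[k]$. Therefore
\begin{equation}\label{eq:star}
(A,B)\longmapsto([k]\setminus B,\ [k]\setminus A)
\end{equation}
defines an involution $a\mapsto a^*$ on $\comp_{2k+1,k}$ that changes $m$ into
$k+1-m$. So $|S|$ is the same for $m$ and for $k+1-m$, and Theorem~\ref{th:main}
follows from Lemma~\ref{lem:orbits}.
\end{proof}

\subsection{A bijection for Theorem \ref{th:product}}

For the rest of this section, $n=2k+1$. Call $a\in\comp_{2k+1,k}$ \emph{low} if
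\begin{equation}\label{eq:low}
(2-a_1)+\dots+(2-a_j)\geq0\qquad\text{for }1\leq j<k,
\end{equation}
and call an array low if its top row is. The numbers $2-a_i$ add up to $-1$, so by
Lemma~\ref{lem:cycle} every orbit contains exactly one low array. It also contains
exactly one Dyck array. Hence shifting the columns is a bijection
\[
\rho\colon\{\text{Dyck arrays}\}\longrightarrow\{\text{low arrays}\},
\]
and it preserves the number $m$ of entries greater than $1$ in the top row.

This is the factorization of Theorem~\ref{th:product}. Condition \eqref{eq:low} does
not involve the bottom row, which can be any of the $\binom{2k+1}{k-1}$ elements of
$\comp_{2k+2,k}$. As for the top row, the left side of \eqref{eq:low} is the height
reached after $j$ blocks of the path
\begin{equation}\label{eq:small}
(UD^{a_1-1})(UD^{a_2-1})\cdots(UD^{a_k-1}).
\end{equation}
So $a$ is low exactly when this path equals $\sigma D$ for a Dyck path $\sigma$ of
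semilength $k$. Every such $\sigma$ arises from exactly one $a$, and its peaks
correspond to the parts $a_i\geq2$.

\subsection{Proof of Theorem \ref{th:involution}}

It remains to check that complementation respects the low representatives.

\begin{lemma}\label{lem:star}
If $a$ is low, then so is $a^*$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be the code of $a$, fix $1\leq j<k$, and put $t=|A\cap[j]|$. Inequality
\eqref{eq:low} says that $(a_1-1)+\dots+(a_j-1)\leq j$. This sum is the $t$th
smallest element of $B\cup\{k+1\}$, or $0$ if $t=0$. So the inequality is equivalent
to
\[
|A\cap[j]|\leq|B\cap[j]|,
\]
a condition that \eqref{eq:star} leaves unchanged.
\end{proof}

\begin{dfn}\label{dfn:phi}
Given a Dyck path $\pi$ of semilength $2k+1$ with $k$ peaks, obtain the array of
$\Phi(\pi)$ from that of $\pi$ in three steps.
\begin{enumerate}
\item Shift the columns until the array is low.
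\item Replace the top row $a$ by $a^*$.
\item Shift the columns until the array is a Dyck array.
\end{enumerate}
\end{dfn}

\begin{proof}[Proof of Theorem \ref{th:involution}]
By Lemma~\ref{lem:star}, step (2) is an involution on low arrays. Steps (1) and (3)
are $\rho$ and $\rho^{-1}$, so $\Phi$ is an involution. Step (2) changes $m$ into
$k+1-m$ and the shifts preserve it, which gives (a). The bottom row is only ever
shifted, which gives (b).
\end{proof}

For example, let $k=4$ and $\pi=U^3D^2\,UD^2\,U^3D^3\,U^2D^2$, so that $m=3$. The
three steps are
\[
\begin{pmatrix}3&1&3&2\\2&2&3&3\end{pmatrix}\to
\begin{pmatrix}1&3&2&3\\2&3&3&2\end{pmatrix}\to
\begin{pmatrix}2&1&1&5\\2&3&3&2\end{pmatrix}\to
\begin{pmatrix}5&2&1&1\\2&2&3&3\end{pmatrix},
\]
where the middle step turns the code $(\{2,3,4\},\{2,3\})$ into $(\{1,4\},\{1\})$.
Thus $\Phi(\pi)=U^5D^2\,U^2D^2\,UD^3\,UD^2$, which has $2=k+1-m$ $UUD$-factors.

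\section{Further generalizations}\label{sec:general}

Following \cite{bona}, let $w_{n,k_1,\dots,k_r}$ count the Dyck paths of semilength
$n$ that have $k_i$ factors $U^iD$ for each $i\in[r]$. Another choice of $S$ in
Lemma~\ref{lem:orbits} evaluates these numbers.

\begin{thm}[{\cite[Theorem 1.5]{bona}}]\label{th:general}
Let $n,r,k_1\geq1$ and $k_1\geq\dots\geq k_r\geq0$, and put
$\hat k=k_1+\dots+k_{r-1}$. Then
\[
w_{n,k_1,\dots,k_r}=\frac1{k_1}\binom n{k_1-1}
\binom{k_1}{k_1-k_2,\dots,k_{r-1}-k_r,k_r}\,\bigl|\comp_{n-\hat k,\,k_r}\bigr|.
\]
The last factor is $\binom{n-\hat k-1}{k_r-1}$ if $k_r\geq1$ and $n>\hat k$, is $1$
if $k_r=0$ and $n=\hat k$, and is $0$ otherwise.
\end{thm}

\begin{proof}
The $U^iD$-factors of a Dyck path correspond to its rise runs of length at least $i$.
So we apply Lemma~\ref{lem:orbits} to the set $S$ of compositions $a$ of $n$ having,
for each $i\in[r]$, exactly $k_i$ parts that are at least $i$. The multinomial
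coefficient chooses which parts equal $1,\dots,r-1$ and which are at least $r$. Since
$\sum_j\min(a_j,r-1)=\hat k$, subtracting $r-1$ from the parts of the last kind turns
them into an arbitrary element of $\comp_{n-\hat k,\,k_r}$.
\end{proof}

\begin{cor}[{\cite[Theorems 1.4 and 3.8]{bona}}]\label{cor:general}
Let $r\geq2$ and $0\leq m\leq k$, and take $k_1=\dots=k_{r-1}=k$ and $k_r=m$. Then
\begin{align*}
w_{rk+1,k,\dots,k,m}&=\binom{rk+1}{k-1}N_{k,m}&&\text{for }k\geq1,\\
w_{rk-1,k,\dots,k,m}&=\binom{rk-1}{k-1}N_{k-1,m}&&\text{for }k\geq2.
\end{align*}
In particular, the first number is invariant under $m\mapsto k+1-m$, and the second
under $m\mapsto k-m$.
\end{cor}

\begin{proof}
In Theorem~\ref{th:general} the multinomial coefficient is $\binom km$, and
$n-\hat k=k\pm1$. Now use $\frac1k\binom km\binom k{m-1}=N_{k,m}$ and
$\frac1k\binom km\binom{k-2}{m-1}=N_{k-1,m}$.
\end{proof}

\begin{rmk}
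The second formula remains true for $k=1$ if we set $N_{0,0}=1$ and $N_{0,1}=0$. The
second symmetry does not, because $w_{1,1,1}=0$ while $w_{1,1,0}=1$. That case should
therefore be excluded from the second identity of \cite[Theorem 1.4]{bona}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bona}
M.~B\'ona, S.~Dimitrov, G.~Labelle, Y.~Li, J.~Pappe, A.~R. Vindas-Mel\'endez, and
Y.~Zhuang. A combinatorial proof of a symmetry for a refinement of the Narayana
numbers. \emph{Electron. J. Combin.}, 32(2):P2.46, 2025. arXiv:2212.10586.

\bibitem{dvoretzky}
A.~Dvoretzky and Th.~Motzkin. A problem of arrangements. \emph{Duke Math. J.},
14:305--313, 1947.

\bibitem{fu}
S.~Fu and J.~Yang. A group action on cyclic compositions and $\gamma$-positivity.
arXiv:2403.00378, 2024.

\bibitem{gil}
J.~B. Gil, E.~G. Hoover, and J.~A. Shearer. Bijections between colored compositions,
Dyck paths, and polygon partitions. \emph{J. Integer Seq.}, 27:Article 24.5.2, 2024.

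\bibitem{hopkins}
S.~Hopkins and M.~Joseph. The birational Lalanne--Kreweras involution.
arXiv:2012.15795, 2020.

\bibitem{huq}
A.~Huq. \emph{Generalized Chung--Feller Theorems for Lattice Paths}. PhD thesis,
Brandeis University, 2009. arXiv:0907.3254.

\bibitem{kreweras70}
G.~Kreweras. Sur les \'eventails de segments. \emph{Cahiers du B.U.R.O.}, 15:3--41,
1970.

\bibitem{kreweras72}
G.~Kreweras. Sur les partitions non crois\'ees d'un cycle. \emph{Discrete Math.},
1:333--350, 1972.

\bibitem{lalanne}
J.-C. Lalanne. Une involution sur les chemins de Dyck. \emph{European J. Combin.},
13:477--487, 1992.

\bibitem{panyushev}
D.~I. Panyushev. ad-nilpotent ideals of a Borel subalgebra: generators and duality.
\emph{J. Algebra}, 274:822--846, 2004.

\bibitem{raney}
G.~N. Raney. Functional composition patterns and power series reversion.
\emph{Trans. Amer. Math. Soc.}, 94:441--451, 1960.

\bibitem{stanley}
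R.~P. Stanley. \emph{Enumerative Combinatorics}, volume~2. Cambridge University
Press, 1999.

\end{thebibliography}

\end{document}
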